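\documentclass[11pt]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lthm}{Theorem}
\renewcommand{\thelthm}{\Alph{lthm}}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\cL}{\mathcal{L}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\aug}{aug}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\diag}{diag}

\begin{document}
\title[Schottky and Torelli theorems for Iwasawa modules]{Schottky and Torelli theorems for Iwasawa modules of finite graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine up to isomorphism which Iwasawa modules arise from $\Z_p$-towers of finite connected graphs, for every prime $p$ and every type of branching. Apart from an explicit contribution of the branch points, self-duality and finiteness at each layer are the only constraints. In higher rank the situation is rigid. We prove that a graph of genus at least three, with all valencies at least three, is determined by the characteristic ideal of a single generic unramified $\Z_p^2$-tower over it. Unlike the tropical Torelli theorem, this needs no $3$-connectedness assumption.
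\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $p$ be a prime. Iwasawa \cite{Iw} showed that the exponent of $p$ in the class number of the $n$th layer of a $\Z_p$-extension is eventually $\mu p^n+\lambda n+\nu$. Behind this formula lies a torsion module over $\Lambda=\Z_p[[\Gamma]]$, where $\Gamma\simeq\Z_p$, which plays the part of the Jacobian of a curve. The comparison suggests the questions of Schottky and Torelli: which modules occur, and does the module determine the object it came from? For number fields, Ozaki \cite{Oz} has shown that all finite modules occur. In this paper we answer both questions for graphs.

Consider a $\Z_p$-tower of finite connected graphs
\[
X=X_0\leftarrow X_1\leftarrow X_2\leftarrow\cdots .
\]
Here the class number is the number $\kappa(X_n)$ of spanning trees, and the Iwasawa module is
\[
\Pic^0_\Lambda=\varprojlim_n \Pic^0(X_n)[p^\infty].
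\]
Iwasawa's formula was proved for unramified towers by McGown and Valli\`eres \cite{MV} and by Gonet \cite{Go}, and Kleine and M\"uller \cite{KM} computed the characteristic ideal. Gambheera and Valli\`eres \cite{GV} introduced branched towers and extended both results to them. There are now versions for $\Z_p^d$-towers \cite{DV,KM,KuM,Ka2} and an equivariant main conjecture \cite{Ga}.

Less is known in the converse direction. Dion, Lei, Ray and Valli\`eres \cite{DLRV} constructed towers with various invariants. The strongest result known to us is due to Kataoka \cite{Ka1}: unramified towers realize exactly the pairs $(\lambda,\mu)$ with $\lambda$ odd, and branched towers realize the remaining pairs. He treats the two leading invariants of $\Z_p^d$-towers in \cite{Ka2}. Our first result prescribes the module itself.

Fix a topological generator $\gamma$ of $\Gamma$, and put $\omega_n=\gamma^{p^n}-1$. A tower has \emph{type} $(k_1,\dots,k_t)$ if $X$ has exactly $t$ branched vertices, with inertia groups $\Gamma^{p^{k_j}}$. We then put
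\[
P=\bigoplus_{j=1}^t\Lambda/\omega_{k_j}\Lambda,\qquad P^0=\ker(\deg:P\to\Z_p),
\]
where $\deg$ is the sum of the augmentations. Call a finitely generated torsion $\Lambda$-module $N$ \emph{Hermitian} if it carries a perfect pairing $N\times N\to\operatorname{Frac}(\Lambda)/\Lambda$ that is Hermitian for the involution $\gamma\mapsto\gamma^{-1}$.

\begin{lthm}[Theorem \ref{schottky}]\label{A}
Let $M$ be a $\Lambda$-module.
\begin{enumerate}
\item Let $t\ge1$. There is a tower of type $(k_1,\dots,k_t)$ with $\Pic^0_\Lambda\simeq M$ if and only if there is an exact sequence
\[
0\to P^0\to M\to N\to0
\]
with $N$ Hermitian and $N/\omega_nN$ finite for all $n\ge0$.
\item There is an unramified tower with $\Pic^0_\Lambda\simeq M$ if and only if there is an exact sequence
\[
0\to M\to N\to\Z_p\to0
\]
with $N$ Hermitian and $N/\omega_nN$ of $\Z_p$-rank one for all $n\ge0$.
\end{enumerate}
\end{lthm}

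Corollary \ref{pseudo} lists the resulting pseudo-isomorphism classes. In particular, Iwasawa polynomials of graphs can have transcendental zeros, and $\gamma$ can act with Jordan blocks of any size. The modules in Theorem \ref{A} vary in continuous families, so congruences alone cannot produce them. We use the voltages as $p$-adic analytic parameters.

Now let $\Gamma\simeq\Z_p^d$ with $d\ge2$. An unramified $\Gamma$-tower over $X$ is given by a homomorphism $\alpha:H_1(X,\Z)\to\Gamma$ with dense image. We call it \emph{faithful} if $\alpha$ is injective. Almost every tower is faithful in the sense of Haar measure, and so is the maximal abelian pro-$p$ tower. The \emph{genus} of $X$ is the rank of $H_1(X,\Z)$. A \emph{block} is a maximal subgraph that contains a cycle and stays connected when any one point is removed.

\begin{lthm}[Theorem \ref{torelli}]\label{B}
Let $X$ and $Y$ be finite connected graphs of genus at least three, with all valencies at least three. Let $\alpha$ and $\beta$ define faithful unramified $\Z_p^d$-towers over $X$ and $Y$, where $d\ge2$. Their modules $\Pic^0_\Lambda$ have the same characteristic ideal if and only if there is an isomorphism $\theta:X\to Y$ such that, on the homology of each block, $\beta\circ\theta_*$ equals $\alpha$ or $\alpha^{-1}$.
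\end{lthm}

This fails for $d=1$, for unfaithful towers and for branched towers; see Section \ref{examples}. The proof has two parts. First, Ax's theorem \cite{Ax} lets us pass from the $p$-adic ideal to the Laurent polynomial $F_X$, the normalized determinant of the Laplacian of the maximal abelian cover. Then we recover the graph from $F_X$.

\begin{lthm}[Theorem \ref{reconstruct}]\label{C}
A connected metric graph of positive genus without leaves is determined up to isometry by $F_X\in\R[H_1(X,\Z)]$.
\end{lthm}

The closest results are the Torelli theorems of Caporaso and Viviani \cite{CV} and of Su and Wagner \cite{SW}. They use the lattice of integer flows, which amounts to the quadratic term of $F_X$. That lattice determines $3$-connected graphs, but it sees neither bridges, nor the way blocks are attached, nor Whitney twists. From related spectral data, Rueckriemen \cite{Ru} recovered the block structure and all planar $3$-connected quantum graphs.

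The paper is organized as follows. Section \ref{prelim} recalls the presentation of $\Pic^0_\Lambda$ and discusses Hermitian modules. We prove Theorem \ref{A} in Section \ref{rankone}, Theorem \ref{C} in Section \ref{poly}, and Theorem \ref{B} in Section \ref{higher}. Section \ref{examples} contains examples.

\section{Preliminaries}\label{prelim}

\subsection{Towers and their Iwasawa modules}
Graphs may have loops and multiple edges. A directed edge $e$ has origin $o(e)$, terminus $t(e)$ and opposite $\bar e$. Through Section \ref{rankone} we take $\Gamma\simeq\Z_p$.

As in \cite[Section 4]{GV}, a tower is built from a finite connected graph $X$, voltages $\alpha(e)\in\Gamma$ with $\alpha(\bar e)=\alpha(e)^{-1}$, and a closed subgroup $I_v\subseteq\Gamma$ for each vertex $v$. The vertex is branched if $I_v\ne1$. The vertices of $X_n$ above $v$ are indexed by $\Gamma/\Gamma^{p^n}I_v$. For $\sigma\in\Gamma/\Gamma^{p^n}$, the edge $(e,\sigma)$ goes from $(o(e),\sigma)$ to $(t(e),\sigma\alpha(e))$. All $X_n$ are required to be connected. This holds, for instance, if $X$ has a loop of voltage $\gamma$.

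The Laplacian matrix $\cL$ of $(X,\alpha)$ has entries
\[
\cL_{w,v}=\operatorname{val}(v)\,\delta_{w,v}-\sum_{o(e)=v,\ t(e)=w}\alpha(e)\ \in\Z[\Gamma].
\]
Suppose there are $r$ unbranched vertices. Let $A$ be the principal submatrix of $\cL$ that they index, and let $B:\Lambda^r\to P$ be given by the other rows of the same columns. By \cite[Corollary 5.5]{GV},
\begin{equation}\label{pres}
\Pic_\Lambda\simeq(\Lambda^r\oplus P)/\{(Ax,Bx):x\in\Lambda^r\},\qquad
\Pic^0_\Lambda=\ker(\deg:\Pic_\Lambda\to\Z_p),
\end{equation}
where $\Pic_\Lambda=\varprojlim\Pic(X_n)\otimes\Z_p$.

\subsection{Hermitian modules}
Write $x\mapsto\bar x$ for the involution of $\Lambda$, $A^*$ for the conjugate transpose, and $\aug:\Lambda\to\Z_p$ for the augmentation. Put
\[
T=\gamma-1,\qquad S=2-\gamma-\gamma^{-1}=T\bar T=-(T+\bar T).
\]
As $S$ is $T^2$ times a unit, $\Lambda$ is free over $\Z_p[[S]]$ with basis $1,\gamma$. Hence $\Z_p[[S]]$ is the ring of invariants. The next lemma is the usual argument on linking forms. We include it because we allow $p=2$.

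\begin{lemma}\label{herm}
A module $N$ is Hermitian if and only if $N\simeq\coker A$ for a square matrix $A=A^*$ over $\Lambda$ with $\det A\ne0$.
\end{lemma}

\begin{proof}
For any $A$ with $\det A\neq0$, the antilinear maps $\coker A\to\operatorname{Frac}(\Lambda)/\Lambda$ are the maps $y\mapsto y^*\xi$ with $\xi\in(A^*)^{-1}\Lambda^r/\Lambda^r$. So if $A=A^*$, the pairing $y^*A^{-1}x$ is perfect and Hermitian.

Conversely, let $N$ be Hermitian. It embeds in a power of $\operatorname{Frac}(\Lambda)/\Lambda$, so it has no nonzero finite submodule. Thus $N$ has projective dimension at most one, and $N\simeq\coker A$ for a square matrix $A$ with entries in the maximal ideal. Write the pairing as $y^*Hx$, with $H\equiv H^*$ modulo $\Lambda$.

We can arrange that $H=H^*$. This is clear off the diagonal. On the diagonal it suffices to write each anti-invariant element of $\Lambda$ as $x-\bar x$. If $a+b\gamma$ is anti-invariant, with $a,b\in\Z_p[[S]]$, then $2a+b(2-S)=0$. So $2\mid b$, and $x=b\gamma/2$ works.

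Perfectness gives $H\Lambda^r+\Lambda^r=(A^*)^{-1}\Lambda^r$. By Nakayama's lemma, $G=A^*H$ lies in $\mathrm{GL}_r(\Lambda)$. Then $H^{-1}=A(G^*)^{-1}$ is Hermitian and has the same image as $A$.
\end{proof}

\section{The Iwasawa modules of branched \texorpdfstring{$\Z_p$}{Zp}-towers}\label{rankone}

\subsection{Two approximation lemmas}
We must replace a matrix of power series by a matrix of finite sums of group elements, without changing its cokernel. The first lemma deals with the prime $p$, and the second with the other prime factors of the determinant.

\begin{lemma}\label{modq}
Let $A=A^*\in M_r(\Lambda)$ with $\det A\ne0$, and let $q>1$ be a power of $p$. There is $U\in1+TM_r(\Lambda)$ such that $UAU^*$, reduced modulo $q$, has entries in $R=(\Z/q\Z)[\gamma^{\pm1}]$.
\end{lemma}

\begin{proof}
The element $\eta=-T/S$ of the discrete valuation ring $\Lambda_{(p)}$ satisfies $\eta+\bar\eta=1$. It follows that Hermitian forms over this ring can be diagonalized. Indeed, let $a$ be the least valuation of an entry. If it is attained on the diagonal, split off that basis vector. Otherwise it is attained at some $A_{ij}$, and the form takes a value of valuation $a$ on $e_i+p^a\eta A_{ij}^{-1}e_j$, which can be split off instead. Hence
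\[
A=V\diag(p^{a_i}u_i)V^*,\qquad V\in\mathrm{GL}_r(\Lambda_{(p)}),\quad u_i=\bar u_i\in\Lambda_{(p)}^\times .
\]

Now work in $\Lambda_{(p)}/q=(\Z/q\Z)((T))$ with the $T$-adic topology. The subring $R[1/T]$ is dense and contains $\eta$. Choose $V'$ over $R[1/T]$ close to $V$. Choose $v_i\in R[1/T]$ close to $u_i$, and put $u_i'=\eta v_i+\overline{\eta v_i}$. Then $u'_i$ is invariant and close to $u_i$. Successive approximation gives a small invariant solution $x_i$ of
\[
1+x_i+\eta\bar\eta x_i^2=u_i'/u_i .
\]
The left side equals $w_i\bar w_i$, where $w_i=1+\eta x_i$. For $U=V'\diag(w_i)V^{-1}$ we get
\[
UAU^*=V'\diag(p^{a_i}u_i')V'^*.
\]
If the approximations are close enough, then $U\in1+TM_r(\Lambda/q)$. The entries of $UAU^*$ then lie in $(\Lambda/q)\cap R[1/T]=R$. Finally, lift $U$ to $1+TM_r(\Lambda)$.
\end{proof}

\begin{lemma}\label{waring}
Let $f\in\Lambda\smallsetminus p\Lambda$ vanish at no nontrivial character of finite order. There is an integer $m$ such that every element of $T\Lambda$ is congruent modulo $fT\Lambda$ to a sum $\sum_{l=1}^m(g_l-1)$ with $g_l\in\Gamma$.
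\end{lemma}

\begin{proof}
We may take $f$ to be a distinguished polynomial, of degree $n$ say. The $\Z_p$-module $W=T\Lambda/fT\Lambda$ is free of rank $n$. The map $\phi:\Z_p\to W$ given by $\phi(a)=\gamma^a-1$ is locally analytic, and its derivative is $\gamma^a\log(1+T)\in W\otimes\Q_p$.

The zeros of $\log(1+T)/T$ in the open unit disc are the $\zeta-1$ with $\zeta\ne1$ a $p$-power root of unity. So this series is a unit of $\Q_p[T]/(f)$, and $\phi'(0),\dots,\phi'(n-1)$ is a basis of $W\otimes\Q_p$. By the inverse function theorem, the sums $\phi(a_1)+\dots+\phi(a_n)$ cover a coset of an open subgroup $W_0$.

The elements $\phi(a)$ generate a dense subgroup of $W$. They therefore generate the finite group $W/W_0$ as a monoid, so boundedly many further summands reach every coset. Since $\phi(0)=0$, all the sums can be given the same length.
\end{proof}

\subsection{From Hermitian matrices to graphs}
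In the next proof we replace negative edge multiplicities by congruent positive ones, as Kataoka does in \cite{Ka1}. Lemma \ref{waring} then removes the error this creates.

\begin{proposition}\label{matrix}
Let $A=A^*\in M_r(\Lambda)$, and suppose that $\det A$ vanishes at no nontrivial character of finite order. Assume that either
\begin{enumerate}
\item[(a)] $\det\aug(A)\ne0$, or
\item[(b)] $\aug(A)$ has rank $r-1$ and all its column sums are zero.
\end{enumerate}
Then there are a connected voltage graph on $r$ vertices, with a loop of voltage $\gamma$, and integers $d_1,\dots,d_r$ such that
\[
\coker(\cL+\diag(d_j))\simeq\coker A .
\]
In case (a) the $d_j$ can be taken above any given bound. In case (b) they can be taken to be zero.
\end{proposition}

\begin{proof}
Write $\det A=p^\mu f$ with $p\nmid f$, and put $q=p^{\mu+1}$. Let $m$ be given by Lemma \ref{waring}. Replacing $A$ by $UAU^*$ with $U$ invertible changes neither the cokernel nor the ideal $(f)$. By Lemma \ref{modq}, we may assume that the entries of $A$ modulo $q$ are Laurent polynomials in $\gamma$. This step leaves $\aug(A)$ unchanged.

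Let $q'\ge q$ be a power of $p$, to be chosen in terms of $q$ and $\aug(A)$. Build a graph on $v_1,\dots,v_r$ as follows.
\begin{itemize}
\item For $i<j$ and $a\ne0$, and for $i=j$ and $a>0$, take edges from $v_j$ to $v_i$ of voltage $\gamma^a$. Their number is the least nonnegative residue modulo $q$ of minus the coefficient of $\gamma^a$ in $A_{ij}$.
\item Add $q$ loops of voltage $\gamma$ at $v_1$.
\item For $i<j$, add more than $mq$ edges of voltage $1$ between $v_i$ and $v_j$, so that the total number of edges between them is $-\aug(A_{ij})$ modulo $q'$.
\end{itemize}
Choose $d_j\equiv\sum_i\aug(A_{ij})\pmod{q'}$, large in case (a) and zero in case (b). Let $L_0$ be the Laplacian matrix of this graph plus $\diag(d_j)$. Then
\[
\aug(L_0)\equiv\aug(A)\pmod{q'},\qquad L_0\equiv A\pmod q .
\]

Let $C$ be a nonsingular symmetric matrix over $\Z_p$, and let $C'$ be symmetric and close enough to $C$. The binomial series defines $U=(C'C^{-1})^{1/2}\equiv1\pmod q$, and $UCU^*=C'$. In case (a), apply this to $\aug(A)$ and $\aug(L_0)$. In case (b), both forms have $(1,\dots,1)$ in their radical, and we apply it on a complement of that vector. So for large $q'$, after one more replacement of $A$, we have
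\[
A=L_0+qE,\qquad E=E^*,\qquad \aug(E)=0 .
\]

The diagonal entries of $E$ lie in $S\Z_p[[S]]$, and $S=-(T+\bar T)$. Hence $E=-(V+V^*)$ for an upper triangular matrix $V$ over $T\Lambda$. For $i\le j$, Lemma \ref{waring} gives
\[
V_{ij}\equiv\sum_{l=1}^m(g_{ijl}-1)\pmod f .
\]
For $i<j$ and each $l$, change the voltage of $q$ edges from $v_j$ to $v_i$ from $1$ to $g_{ijl}$. For each $i$ and $l$, add $q$ loops of voltage $g_{iil}$ at $v_i$. Let $L$ be the new Laplacian matrix plus $\diag(d_j)$. Since $f=\bar f$, we have $L\equiv A\pmod{qf}$. Thus, for some $Y\in M_r(\Lambda)$,
\[
L=A+p\det(A)Y=A\bigl(1+p\operatorname{adj}(A)Y\bigr).
\]
The last factor is invertible, so $L$ and $A$ have the same image.
\end{proof}

\subsection{The analogue of the Schottky problem}

\begin{theorem}\label{schottky}
The modules $\Pic^0_\Lambda$ of the towers of a given type are, up to isomorphism, exactly those described in Theorem \ref{A}.
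\end{theorem}

\begin{proof}
\emph{Unramified towers.} Here $N=\Pic_\Lambda=\coker\cL$, and $N/\omega_nN=\Pic(X_n)\otimes\Z_p$ has rank one. In particular $\det\cL\neq0$. As $\cL=\cL^*$, the condition is necessary.

Conversely, take a sequence $0\to M\to N\to\Z_p\to0$ as in the theorem, and write $N=\coker A$ with $A=A^*$. The rank condition says that $\aug(A)$ has corank one and that $\det A$ vanishes at no nontrivial character of finite order. A congruence by a matrix in $\mathrm{GL}_r(\Z_p)$ puts us in case (b) of Proposition \ref{matrix}. We obtain an unramified tower with $\Pic_\Lambda\simeq N$. Since $N/TN$ has rank one, all surjections $N\to\Z_p$ have the same kernel. Hence $\Pic^0_\Lambda\simeq M$.

\emph{Branched towers.} For a complex character $\chi$ of finite order and a complex vector $\xi$, we have
\[
\xi^*\chi(\cL)\xi=\sum_e|\xi_{t(e)}-\chi(\alpha(e))\xi_{o(e)}|^2,
\]
with one term for each undirected edge. If this vanishes and $\xi$ is zero at some vertex, then $\xi=0$. So the matrix $A$ in \eqref{pres} has $\chi(\det A)\ne0$ for all such $\chi$. Thus $N=\coker A$ is Hermitian and every $N/\omega_nN$ is finite. As $A$ is injective, \eqref{pres} gives $0\to P\to\Pic_\Lambda\to N\to0$. Since $\deg$ is surjective on $P$, we get $0\to P^0\to\Pic^0_\Lambda\to N\to0$.

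Conversely, take $0\to P^0\to M\to N\to0$ as in the theorem. The module $\operatorname{Ext}^1_\Lambda(N,P^0)$ is killed by the characteristic ideal of $N$ and by $\omega_{\max k_j}$. These are coprime, so it is killed by some $p^c$. By case (a) of Proposition \ref{matrix}, we may write
\[
N=\coker L,\qquad L=\cL+\diag(d_j),\qquad d_j\ge p^c\operatorname{rank}_{\Z_p}P .
\]
For $C\in\Hom_\Lambda(\Lambda^r,P^0)$, put $M_C=(\Lambda^r\oplus P^0)/\{(Lx,Cx)\}$. Every extension of $N$ by $P^0$ has this form, and its class depends only on $C$ modulo $p^c$. Say $M\simeq M_{C_0}$.

The module $P$ has a $\Z_p$-basis indexed by $\coprod_j\Gamma/\Gamma^{p^{k_j}}$. Let $\pi:\Lambda^r\to P$ send every $e_j$ to one fixed element of this basis. Then $(C_0-\pi L)e_j$ has degree $-d_j$. Choose $Be_j\in P$ congruent to it modulo $p^c$, of the same degree, and with nonpositive integer coordinates. To do so, take all coordinates but one in $(-p^c,0]$; the last is then negative because $d_j$ is large. Now
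\[
B+\pi L\equiv C_0\pmod{p^c\Hom_\Lambda(\Lambda^r,P^0)}.
\]

Add $t$ branched vertices with the required inertia groups. Join $v_j$ to them by $d_j$ edges, whose termini and voltages are read off from $-Be_j$. Join the new vertices to one another as well, which does not affect \eqref{pres}. All layers of the resulting tower are connected, and its presentation \eqref{pres} is given by $L$ and $B$. The map $(x,y)\mapsto(x,y+\pi x)$ identifies the degree zero part of $\Lambda^r\oplus P$ with $\Lambda^r\oplus P^0$. Therefore $\Pic^0_\Lambda\simeq M_{B+\pi L}\simeq M$.
\end{proof}

\begin{corollary}\label{pseudo}
Up to pseudo-isomorphism, the modules $\Pic^0_\Lambda$ are exactly
\[
P^0\oplus\bigoplus_i\Lambda/(g_i)\quad\text{if }t\ge1,\qquad\quad
\Lambda/(T^{2a-1})\oplus\bigoplus_i\Lambda/(g_i)\quad\text{if }t=0 .
\]
Here $a\ge1$, and the $g_i$ are any finitely many elements of $\Z_p[S]$ that vanish at no character of finite order. Each of these modules occurs up to isomorphism.
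\end{corollary}

\begin{proof}
They occur by Theorem \ref{schottky}, applied to $\diag(g_i)$ and $\diag(S^a,g_i)$.

Conversely, let $N=\coker A$ be as in the theorem, and let $D_i$ be the greatest common divisor of the $i\times i$ minors of $A$. Then $N$ is pseudo-isomorphic to $\bigoplus\Lambda/(D_i/D_{i-1})$, and the ideals $(D_i)$ are stable under the involution. Remove the power of $T$ from $D_i/D_{i-1}$. The remaining zeros, as values of $\gamma$, differ from $\pm1$ and come in inverse pairs. So what remains is associated to an element $g_i\in\Z_p[S]$.

If $t\ge1$, then $N$ and $P^0$ have coprime characteristic ideals, so $M$ is pseudo-isomorphic to $P^0\oplus N$. If $t=0$, the localization $N_{(T)}$ is nonzero and cyclic. Its length $2a$ is even because $\det A\in\Z_p[[S]]$. Then $M_{(T)}$ is cyclic of length $2a-1$, and $M$ agrees with $N$ at all other primes of height one.
\end{proof}

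\section{The Laplacian polynomial of a metric graph}\label{poly}

\subsection{Basic properties}
A \emph{metric graph} is a finite connected graph with edge lengths $\ell(e)>0$, which we may subdivide freely. We view it as an electrical network in which $e$ has resistance $\ell(e)$. A \emph{cycle} is an embedded circle. We call a graph \emph{$2$-connected} if it consists of a single block. In such a graph, any two edges lie on a common cycle.

Orient the edges, and write $x_e$ for the coefficient of $e$ in $x\in H=H_1(X,\Z)$. The functional $x_e$ is zero if $e$ is a bridge and is primitive otherwise. Put $Q(x)=\sum_e\ell(e)x_e^2$, and let $Q^*$ be the dual form on $\Hom(H,\R)$.

Choose a spanning tree. Give its edges the trivial voltage, and give each other edge the voltage $[c]\in\R[H]$, where $c$ is its fundamental cycle. Let $\cL$ be the Laplacian matrix in which $e$ has weight $1/\ell(e)$, and let $\kappa(X)$ be the correspondingly weighted number of spanning trees. Define
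\[
F_X=\det(\cL)/\kappa(X)\in\R[H].
\]
A \emph{packing} is a nonempty set $C$ of pairwise disjoint cycles. Forman's formula (\cite{Fo}; see also \cite{Ke}), with its terms grouped by their cycles, states that
\begin{equation}\label{forman}
F_X=\sum_Cw(C)\prod_{c\in C}\bigl(2-[c]-[-c]\bigr),\qquad
w(C)=\frac{\kappa(X_C)}{\kappa(X)\prod_{e\subset C}\ell(e)}>0 .
\end{equation}
Here $X_C$ is obtained by identifying all points of $C$ to a single point. There is no cancellation at nonzero exponents. So the nonzero elements of the support of $F_X$ are the classes of the oriented packings, and they generate $H$.

We will use the following \emph{reduction rule}. Let $A\subset X$ be a connected subgraph meeting the rest of $X$ in one or two points. Then the image of $F_X$ in $\R[H/H_1(A)]$ is $F_{X'}$. In the first case, $X'$ is obtained by deleting $A$. In the second, $A$ is replaced by an edge with the same effective resistance. To see this, choose the spanning tree to contain one of $A$, and take the Schur complement at the interior vertices of $A$. This divides $\det\cL$ and $\kappa(X)$ by the same number. In particular, $F_X$ is unchanged by subdivision.

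For $G=\sum a_x[x]$ and a functional $h$, write $G(e^h)=\sum a_xe^{h(x)}$. The next computation is standard; compare \cite{KS}.

\begin{lemma}\label{hessian}
The Taylor expansion of $F_X(e^h)$ at $h=0$ begins with $-Q^*(h)$.
\end{lemma}

\begin{proof}
Represent $h$ by the cochain $e\mapsto\ell(e)x_e$ with $x\in H\otimes\R$, so that $Q^*(h)=Q(x)$. Use the voltages $\exp(t\ell(e)x_e)$. All row and column sums of $\cL$ are then $O(t^2)$, and the sum of all entries is $-Q(x)t^2+O(t^3)$. Add all other rows to the last row and all other columns to the last column. The matrix-tree theorem gives $\det\cL=-\kappa(X)Q(x)t^2+O(t^3)$.
\end{proof}

If $c$ and $c'$ are cycles or points, let $r_X(c,c')$ be the effective resistance between them after each has been contracted to a point. It is zero when they meet. The first assertion below is essentially in \cite{CV,SW}.

\begin{lemma}\label{edges}
Let $\varphi:H_1(X,\Z)\to H_1(Y,\Z)$ be an isomorphism carrying $F_X$ to $F_Y$. After subdivision, $\varphi$ is induced by a length-preserving bijection between the directed edges that are not bridges. In particular, $\varphi$ matches cycles with cycles and blocks with blocks. Moreover, $r_X(c,c')=r_Y(\varphi c,\varphi c')$ for all cycles $c,c'$.
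\end{lemma}

\begin{proof}
By Lemma \ref{hessian}, $\varphi$ preserves $Q$. For $x\in H$ we have
\[
\sum_e\ell(e)|x_e|=\min\Bigl\{\sum_iQ(y_i):x=\sum_iy_i,\ y_i\in H\Bigr\}.
\]
Indeed, $n^2\ge|n|$ for integers $n$, and $x$ is a sum of cycles without cancellation. So $\varphi$ preserves the left side, on $H$ and hence on $H\otimes\R$. Absolute values of pairwise nonproportional nonzero functionals are linearly independent. Hence, for each primitive functional $j$, the edges with $x_e=\pm j$ have the same total length in $X$ and in $Y$. Subdividing gives the bijection.

Identify packings with their edge sets. The products in \eqref{forman}, for $C$ a packing of $X$ or of $Y$, are linearly independent, as one sees by considering a maximal $C$ in a relation. Thus $X$ and $Y$ have the same packings and the same numbers $w(C)$. For disjoint cycles $c,c'$, Kirchhoff's formula gives
\[
\kappa(X_{\{c,c'\}})=r_X(c,c')\,\kappa(X/c/c'),
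\]
where on the right the two cycles are contracted separately. The ratio $\kappa(X/c/c')/\kappa(X)$ depends only on the edge sets of the cycles and the lengths of their edges. So $w(\{c,c'\})$ determines $r_X(c,c')$.
\end{proof}

\subsection{Irreducibility}
Let $\K$ be an algebraically closed field of characteristic zero. We need $F_X$ to remain irreducible when fractional exponents are allowed.

\begin{proposition}\label{irred}
Let $X$ have genus $g\ge3$ and rational edge lengths. Then $F=F_X$ is irreducible in $\K[\Omega]$ for every finitely generated torsion-free abelian group $\Omega\supseteq H$.
\end{proposition}

\begin{proof}
Newton polytopes add under multiplication. So, up to a monomial, every factor of $F$ is supported in $\Omega\cap(H\otimes\Q)$, and we may assume that $\Omega/H$ is finite. Let $G$ be an irreducible factor vanishing at the trivial character. The form $Q^*$ has rank at least three and is therefore irreducible. Hence $G(e^h)$ begins with a nonzero multiple of $Q^*$.

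Let $H'$ be generated by $H$ and the differences of elements of the support of $G$, and put $m=[H':H]$. Twisting $G$ by the characters of $\Omega/H$ gives $m$ nonassociated irreducible factors of $F$, all with the same support.

Let $e$ be an edge that is not a bridge. The \emph{$e$-width} of a polynomial is the difference between the largest and smallest values of $x_e$ on its support. Widths add under multiplication, and $F$ has $e$-width $2$. Let $b_e$ be the $e$-width of $G$, and let $m_e$ be the order of the image of $x_e:H'/H\to\Q/\Z$. Up to an exponential factor, $G(e^{tx_e})$ is a polynomial of degree at most $m_eb_e$ in $e^{t/m_e}$. It has a zero of order exactly two at $t=0$. Hence
\[
2\le m_eb_e\le mb_e\le2 .
\]
It follows that $x_e$ is injective on $H'/H$. It also follows that $F$ is a unit times the product of the $m$ twists, since the cofactor has all widths zero. It remains to prove that $m=1$. Suppose that $m\ge2$.

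Points of the support of $G$ with equal $x_e$ are congruent modulo $H$. So the parts of the twists on which $x_e$ is maximal are all proportional. Consequently the part $F_e$ of $F$ on which $x_e=1$ is a unit times the $m$th power of an element of $\K[H]$.

Suppose some block is not a cycle. It contains three edges $e,f,f'$ at one vertex. Orient $e$ towards that vertex and $f$ away from it. On the support of $F_e$ we have $x_f\in\{0,1\}$. Both values occur, because there is a cycle through $e,f$ and one through $e,f'$. So $F_e$ has $f$-width $1$, which is not divisible by $m$.

Thus the blocks are cycles $c_1,\dots,c_g$, and they form a basis of $H$. Suppose two of them, say $c_1$ and $c_2$, are disjoint. Take $e\subset c_1$, put $[c_2]=z$, and put $[c_i]=1$ for $i\ne2$. Then $F_e$ becomes $-a-b(2-z-z^{-1})$ with $a,b>0$. This has two simple zeros, again a contradiction.

So the $c_i$ meet pairwise, and the Newton polytope of $F$ has vertices $\pm c_i$. That of $G$ is a translate of $1/m$ times it, so $(c_1-c_2)/m\in H'$. This element is not in $H$, yet it has $x_e=0$ for $e\subset c_3$. This contradicts the injectivity of $x_e$ on $H'/H$.
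\end{proof}

\subsection{Two-terminal graphs}
A \emph{two-terminal graph} is a metric graph $A$ with points $u\ne v$ that becomes $2$-connected when an edge $uv$ is added. It is a chain of segments and blocks leading from $u$ to $v$, and each block has two terminals of its own. For a cycle or point $c$ of $A$, put
\[
\delta_A(c)=r_A(u,c)-r_A(v,c).
\]
After $c$ is contracted, the network with terminals $u,v,c$ is equivalent to a star. Write $x,y,z\ge0$ for the lengths of its legs towards $u,v,c$. Then $\delta_A(c)=x-y$.

Suppose $X$ is obtained by gluing two-terminal graphs $A$ and $B$ along $u$ and $v$. Let $c\subset A$ and $c'\subset B$ have legs $x,y,z$ and $x',y',z'$, and put $\rho=x+y+x'+y'$. The series and parallel laws give
\begin{equation}\label{glue}
4\rho\,\bigl(r_X(c,c')-z-z'\bigr)=\rho^2-\bigl(\delta_A(c)+\delta_B(c')\bigr)^2 .
\end{equation}

\begin{lemma}\label{symmetric}
Suppose that $\delta_A$ vanishes on all cycles. Then $A$ has an isometric involution that exchanges $u$ and $v$, acts by $-1$ on $H_1(A,\{u,v\})$, and fixes every point at which $\delta_A$ vanishes.
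\end{lemma}

\begin{proof}
We use induction on the genus. If $A$ is a segment, reflect it. Otherwise let $B$ be a block of the chain, with total resistance $a$ on the side of $u$ and $b$ on the side of $v$. On $B$ we have $\delta_A=a-b+\delta_B$. A cycle through both terminals of $B$ gives $a=b$. This can hold for only one block. So $A$ is $B$ with two segments of equal length attached, and $\delta_A$ has no zero on those segments. We may therefore assume that $A=B$.

A cycle through $u$ that avoids $v$ would have $\delta_A<0$. As $u$ has valency at least two, the space $A\smallsetminus\{u,v\}$ must be disconnected. The closures $A_i$ of its components are two-terminal graphs of smaller genus. Let $c\subset A_i$ be a cycle or point with legs $x,y,z$ in $A_i$, and let $R$ be the resistance of the other components in parallel. Then
\[
\delta_A(c)=\frac{R}{R+x+y}\,\delta_{A_i}(c).
\]
So the induction hypothesis applies to each $A_i$, and the involutions glue.
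\end{proof}

\begin{lemma}\label{pointed}
Let $X$ have positive genus and no leaves, and let $u,v\in X$. Suppose that $r_X(u,c)-r_X(v,c)$ is independent of the cycle $c$. Then it is zero, and some isometry of $X$ sends $u$ to $v$ and acts by $\pm1$ on the homology of each block.
\end{lemma}

\begin{proof}
Assume $u\ne v$. The union $A$ of all simple paths from $u$ to $v$ is a two-terminal graph. The closure of each component of $X\smallsetminus A$ meets $A$ in one point $a$, and it contains a cycle because $X$ has no leaves. On such a cycle the given difference equals $\delta_A(a)$. On a cycle $c\subset A$ it equals $\delta_A(c)$.

Either $u$ lies on a cycle of $A$, or some component is attached at $u$. In both cases the constant is at most zero. The same argument at $v$ shows that it is at least zero. So Lemma \ref{symmetric} applies, and its involution fixes all the points of attachment. Extend it by the identity.
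\end{proof}

\subsection{Reconstruction of the graph}

\begin{theorem}\label{reconstruct}
Let $X$ and $Y$ be metric graphs of positive genus without leaves, and let $\varphi:H_1(X,\Z)\to H_1(Y,\Z)$ be an isomorphism carrying $F_X$ to $F_Y$. Then there is an isometry $\theta:X\to Y$ with $\theta_*=\pm\varphi$ on the homology of each block.
\end{theorem}

\begin{proof}
We use induction on the genus, and we identify the cycles of $X$ and $Y$ by Lemma \ref{edges}.

\emph{Case 1: there are at least two blocks.} Call a block $D$ an \emph{end block} if it meets the rest of the graph in a single point. Such a block exists because $X$ has no leaves. We first show that this property passes from $X$ to $Y$.

For any block $D$, a cycle $c$ in another block is joined to $D$ through a unique point $a_c\in D$. The resistance $r(c,a_c)$ is the minimum of $r(c,c')$ over the cycles $c'\subset D$. The inequality
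\[
r(c_1,c_2)\le r(c_1,a_{c_1})+r(c_2,a_{c_2})
\]
holds if $a_{c_1}=a_{c_2}$, by the triangle inequality and Rayleigh monotonicity. It fails otherwise, by the series law. Hence the resistances between cycles detect end blocks.

So $X$ consists of a leafless graph $X_1$, a block $D$, and a segment of length $t\ge0$ joining $u\in X_1$ to $v\in D$. The graph $Y$ has a corresponding description. By the reduction rule and induction, we may identify its two pieces with $X_1$ and $D$, compatibly with $\pm\varphi$ on each block. Let $t',u',v'$ be its joining data. For all cycles $c\subset X_1$ and $c'\subset D$,
\[
r_{X_1}(c,u)+t+r_D(v,c')=r_{X_1}(c,u')+t'+r_D(v',c').
\]
Lemma \ref{pointed} lets us change the identifications so that $u=u'$ and $v=v'$, and it gives $t=t'$. This settles Case 1.

From now on $X$ and $Y$ are $2$-connected. A \emph{splitting} of $X$ is a decomposition into two-terminal graphs $A$ and $B$, glued along $u$ and $v$, such that $A$ is $2$-connected and $B$ contains a cycle.

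\emph{Case 2: neither graph has a splitting.} The result is clear for circles. Otherwise suppress the vertices of valency two. In genus two, both graphs consist of three parallel edges.

In higher genus, a pair of parallel edges would give a splitting. So would a pair of separating vertices: both sides then contain cycles, and we could take for $A$ a block of one side. Hence both graphs are simple and $3$-connected.

In either situation, distinct edges have nonproportional functionals, so Lemma \ref{edges} needs no subdivision. Its bijection is induced by an isomorphism $\theta$. This is obvious in genus two. Otherwise it is Whitney's theorem \cite{Wh} that a cycle-preserving edge bijection between simple $3$-connected graphs comes from an isomorphism. The maps $\theta_*$ and $\varphi$ differ by signs on the edges. These signs are constant along each cycle, and hence constant.

\emph{Case 3: one of the graphs, say $X$, has a splitting.} Let $A',B'\subset Y$ be formed by the edges corresponding to those of $A,B$. Then $A'$ is $2$-connected, and the genera satisfy $g(Y)=g(A')+g(B')+1$. If $B'$ has $b$ components, Euler's formula gives $|A'\cap B'|=b+1$. Each component meets $A'$ in at least two points, so $b=1$. Thus $(A',B')$ is a splitting of $Y$.

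Let $j:H_1(X,\Z)\to\Z$ be the net flow through $A$ from $u$ to $v$. It is surjective with kernel $H_1(A)\oplus H_1(B)$. We can therefore label the terminals $u',v'$ of $Y$ so that $\varphi$ preserves $j$.

Let $X_1$ be obtained from $X$ by replacing $B$ with an equivalent edge. Let $X_2$ be obtained by replacing $A$ with an equivalent edge $I$. Define $Y_1$, $Y_2$ and $I_Y$ likewise. These graphs are $2$-connected of smaller genus. The reduction rule and induction give isometries $\theta_i:X_i\to Y_i$ inducing $\epsilon_i\varphi$, with $\epsilon_i=\pm1$. The graph $A$ is the union of the cycles of $X_1$ with $j=0$. Hence $\theta_1$ maps $A$ to $A'$ and terminals to terminals. In particular, $I$ and $I_Y$ have the same length.

We claim that $\theta_2$ can be chosen with $\theta_2(I)=I_Y$. Put $I'=\theta_2^{-1}(I_Y)$, and suppose that $I'\ne I$. The graph $X_2$ is a necklace, made of the blocks $B_i$ of $B$ joined cyclically by arcs, possibly of length zero. The arcs consist of the edges with functional $\pm j$. So each of $I$ and $I'$ lies in an arc.

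Replace each $B_i$ by an equivalent segment with midpoint $b_i$, and orient the resulting circle. Let $\sigma_i(I)$ be the forward distance from the midpoint of $I$ to $b_i$, minus the backward distance. Define $\sigma_i(I')$ likewise. Since $I\ne I'$, we have $\sigma_i(I)\ne\sigma_i(I')$.

Apply \eqref{glue} in $X$ and in $Y$, with a cycle $c\subset A$ through both terminals and any cycle $c'\subset B_i$. The legs of $c$ vanish, while $z'$ and $x'+y'$ do not depend on the position of $I$ in the necklace. Ordering the terminals of $B_i$ by the orientation, we obtain
\[
|\sigma_i(I)+\delta_{B_i}(c')|=|\sigma_i(I')+\delta_{B_i}(c')| .
\]
A cycle $c'$ through both terminals of $B_i$ gives $\sigma_i(I')=-\sigma_i(I)\ne0$. It then follows that $\delta_{B_i}$ vanishes on all cycles.

Thus the reflection of the circle that exchanges $I$ and $I'$ fixes every $b_i$. By Lemma \ref{symmetric}, it extends to an isometry of $X_2$ acting by $-1$ on homology. Composing $\theta_2$ with this isometry proves the claim.

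We now have isometries $\theta_1:A\to A'$ and $\theta_2:B\to B'$ preserving the sets of terminals. By considering $j$, we see that $\theta_i(u)=u'$ exactly when $\epsilon_i=1$. Suppose that $\epsilon_1\ne\epsilon_2$. Then \eqref{glue} gives
\[
|\delta_A(c)+\delta_B(c')|=|\delta_A(c)-\delta_B(c')|
\]
for all cycles $c\subset A$ and $c'\subset B$. Hence $\delta_A$ or $\delta_B$ vanishes on all cycles. Composing with the involution of Lemma \ref{symmetric} on that side changes the corresponding sign.

So we may assume that $\epsilon_1=\epsilon_2=\epsilon$. The two isometries glue to an isometry $\theta:X\to Y$. The image of $\theta_*-\epsilon\varphi$ lies in $H_1(A')\cap H_1(B')=0$, which completes the proof.
\end{proof}

\section{The analogue of Torelli's theorem}\label{higher}

Let $\Gamma\simeq\Z_p^d$ with $d\ge2$, let $\Lambda=\Z_p[[\Gamma]]$, and give all edges length one. For an unramified tower defined by $\alpha:H_1(X,\Z)\to\Gamma$, we have $\Pic_\Lambda=\coker\cL$. The quotient $\Pic_\Lambda/\Pic^0_\Lambda\simeq\Z_p$ is pseudo-null. Hence, as in \cite[Theorem 5.2]{KM},
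\begin{equation}\label{mc}
\operatorname{char}_\Lambda(\Pic^0_\Lambda)=(\det\cL)=\bigl(\kappa(X)\,\alpha(F_X)\bigr).
\end{equation}

Put $\K=\overline{\Q}_p$. We use the following case of \cite[Theorem 3]{Ax}: if $y_1,\dots,y_n\in t\K[[t]]$ are linearly independent over $\Q$, then
\begin{equation}\label{ax}
\operatorname{trdeg}_\K\K(y_1,\dots,y_n,e^{y_1},\dots,e^{y_n})\ge n+1 .
\end{equation}
The idea of deducing a common factor of exponential sums from an inequality of Schanuel type is familiar from work on Shapiro's conjecture; see \cite{DMT}.

\begin{lemma}\label{common}
Let $d=2$, let $\alpha$ have dense image, and put $F=\alpha(F_X)$. Let $F'\in\Q[\Gamma]$ be a multiple of $F$ in $\Lambda[1/p]$. Let $\Omega\subset\Gamma$ be a finitely generated subgroup containing the image of $\alpha$ and the support of $F'$. Then $F$ and $F'$ have a common irreducible factor in $\K[\Omega]$ that vanishes at the trivial character.
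\end{lemma}

\begin{proof}
Choose a basis $\gamma_1,\gamma_2$ of $\Gamma$, and embed $\Lambda$ in $\K[[z_1,z_2]]$ by $\gamma_i\mapsto e^{z_i}$. The image of $F$ in the Iwasawa algebra of any $\Z_p$-quotient of $\Gamma$ is nonzero, because the corresponding tower has connected layers. So $F$ does not vanish identically on any line through the origin defined over $\Q_p$. It does vanish at the origin. By Puiseux's theorem, it vanishes along a nonzero arc $(z_1(t),z_2(t))\in(t\K[[t]])^2$.

Along this arc, $\gamma_1^{a_1}\gamma_2^{a_2}$ becomes $e^y$ with $y=a_1z_1(t)+a_2z_2(t)$. The arc lies in no line defined over $\Q_p$, so $y\ne0$ unless $a_1=a_2=0$. A basis of $\Omega\simeq\Z^n$ therefore gives $\Q$-linearly independent series $y_1,\dots,y_n$. They lie in a field of transcendence degree at most two. By \eqref{ax}, the $e^{y_i}$ generate a field of transcendence degree at least $n-1$.

Hence the kernel of $\K[\Omega]\to\K[[t]]$ is a prime ideal of height at most one. It contains $F\neq0$ and $F'$, so it is generated by a common irreducible factor. Setting $t=0$ shows that this factor vanishes at the trivial character.
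\end{proof}

We can now prove Theorem \ref{B}. In fact, one inclusion of characteristic ideals suffices.

\begin{theorem}\label{torelli}
Let $(X,\alpha)$ and $(Y,\beta)$ be as in Theorem \ref{B}. The following are equivalent.
\begin{enumerate}
\item The characteristic ideal of $(X,\alpha)$ contains that of $(Y,\beta)$.
\item The two characteristic ideals are equal.
\item There is an isomorphism $\theta:X\to Y$ with $\beta\circ\theta_*=\alpha^{\pm1}$ on the homology of each block.
\end{enumerate}
\end{theorem}

\begin{proof}
Every cycle lies in a block, so \eqref{forman} is invariant under a change of sign on the homology of any block. With \eqref{mc}, this shows that (3) implies (2). Clearly (2) implies (1).

Assume (1), and let $\Omega$ be generated by the images of $\alpha$ and $\beta$. The surjections form a nonempty open subset of $\Hom_{\Z_p}(\Gamma,\Z_p^2)$, and the maps killing a given nontrivial element have measure zero. So some surjection is injective on the countable group $\Omega$. Apply Lemma \ref{common} to this quotient. It shows that $\alpha(F_X)$ and $\beta(F_Y)$ have a common irreducible factor in $\K[\Omega]$.

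Both polynomials are irreducible, by faithfulness and Proposition \ref{irred}. So they differ by a scalar times a monomial. Their supports are stable under inversion, so the monomial is trivial. The supports generate the images of $\alpha$ and $\beta$, which are therefore equal. The isomorphism $\varphi=\beta^{-1}\circ\alpha$ carries $F_X$ to $\rho F_Y$ for some $\rho\in\Q$, and $\rho>0$ by Lemma \ref{hessian}.

Multiplying all lengths in $X$ by $\rho$ divides $F_X$ by $\rho$. Theorem \ref{reconstruct} now gives a homothety $\theta:X\to Y$ inducing $\pm\varphi$ on each block. The vertices are exactly the points of valency at least three, so $\theta$ is an isomorphism of graphs.
\end{proof}

\begin{corollary}
For each prime $p$, a finite connected graph of genus at least three with all valencies at least three is determined, among such graphs, by the Galois group of its maximal abelian pro-$p$ tower together with the module $\Pic^0_\Lambda$.
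\end{corollary}

\begin{proof}
Identify the two Galois groups by the given isomorphism. The map $H_1(X,\Z)\to H_1(X,\Z_p)$ is injective, so Theorem \ref{torelli} applies.
\end{proof}

\section{Examples}\label{examples}

\begin{enumerate}
\item Let $a\in1+p\Z_p$ have infinite order, let $n\ge1$, and put $g=\gamma+\gamma^{-1}-a-a^{-1}$. By Corollary \ref{pseudo}, some tower with one totally branched vertex has $\Pic^0_\Lambda\simeq\Lambda/(g^n)$. On $\Pic^0_\Lambda\otimes\Q_p$, the element $\gamma$ has two Jordan blocks of size $n$, with eigenvalues $a^{\pm1}$. If $a$ is transcendental, the voltages cannot all lie in $\gamma^\Z$.

\item Let $X$ be the bouquet of three loops, and let $Y$ be a star with three edges and a loop at each of its three ends. Both have trivial $\Pic^0$, and both have the standard lattice $\Z^3$ as lattice of flows. Writing $S_i=2-[c_i]-[-c_i]$, formula \eqref{forman} gives
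\[
F_X=S_1+S_2+S_3,\qquad F_Y=F_X+2\sum_{i<j}S_iS_j+3S_1S_2S_3 .
\]
By Theorem \ref{torelli}, no faithful $\Z_p^2$-tower over $X$ has the characteristic ideal of a faithful $\Z_p^2$-tower over $Y$.

\item Theorem \ref{B} fails for $d=1$. Take a bouquet with any number of loops, of voltages $\gamma^{a_i}$. Choose the $a_i$ linearly independent over $\Q$, with $a_1\in\Z_p^\times$ and all others in $p\Z_p$. The tower is faithful and $\det\cL$ is $S$ times a unit, so $\Pic^0_\Lambda\simeq\Z_p$.

Faithfulness is needed, since a loop of trivial voltage does not change $\cL$. Branching must also be excluded, since the presentation of the module does not involve the edges between branched vertices.

\item Theorem \ref{A} does not extend to $d=2$. Let $\ell\ne p$ be a prime, and put
\[
f=(2-\gamma_1-\gamma_1^{-1})-\ell\,(2-\gamma_2-\gamma_2^{-1}).
\]
Then $f=\bar f$. Among characters of finite order, $f$ vanishes only at the trivial one, because $2-\zeta-\zeta^{-1}$ is an $\ell$-adic unit for every $p$-power root of unity $\zeta\ne1$. So $\Lambda/(f)$ satisfies the analogues of the conditions on $N$ in Theorem \ref{A}(2).

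Nevertheless, $(f)$ is not the characteristic ideal of any unramified $\Z_p^2$-tower, faithful or not. Otherwise, by Lemma \ref{common}, the greatest common divisor of $f$ and $\alpha(F_X)$ in some $\Q[\Omega]$ would vanish at the trivial character. Its lowest Taylor term would divide both $h(\gamma_1)^2-\ell h(\gamma_2)^2$ and $Q^*(h\circ\alpha)$, as polynomials in $h\in\Hom(\Omega,\Q)$. The first form is irreducible over $\Q$, so the two would be proportional. But the first is indefinite, while the second is nonzero and semidefinite.
\end{enumerate}

\end{document}
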